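\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\numberwithin{equation}{section}

\def\s{\sigma}
\def\e{\varepsilon}

\begin{document}
\title[Resampling and extreme Gibbs measures]{Resampling and extremality of Gibbs measures for the Potts model on a Cayley tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
K\"ulske and Rozikov showed that, near a critical temperature, the ferromagnetic $q$-state Potts model on the Cayley tree of order two has at least $2^{q-1}+q$ extreme translation-invariant splitting Gibbs measures (TISGMs). We give a short self-contained proof. Under a TISGM each spin either copies its parent or is redrawn from a fixed distribution. With this distribution as the prior, extremality follows from a one-step contraction of relative entropy. The proof covers both sides of the critical temperature, except for $q=4$ on the high-temperature side. There the statement needs a correction: only nine TISGMs exist, and all nine are extreme. The same recursion shows that for large $q$ almost all TISGMs are extreme near the critical temperature.
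\end{abstract}
\maketitle

\section{Introduction}

The ferromagnetic $q$-state Potts model on a Cayley tree has a free state and, at low temperatures, $q$ ordered states, each favoring one color \cite{Ga1,Ga2}. These are examples of translation-invariant splitting Gibbs measures (TISGMs), that is, of Gibbs measures which are homogeneous tree-indexed Markov chains. K\"ulske, Rozikov and Khakimov \cite{KRK} classified the TISGMs and found up to $2^q-1$ of them.

A TISGM describes a pure phase when it is extreme among all Gibbs measures. This happens when the spins far from the root carry asymptotically no information about the root, so deciding it is a reconstruction problem. Sharp thresholds are hard to obtain even for the free state; see \cite{Sly} and the recent preprints \cite{O3,O4} on $q=3,4$. A TISGM which is not extreme has an extreme decomposition without atoms \cite{JL}.

K\"ulske and Rozikov \cite{KR} showed that many TISGMs are pure phases. Let $\theta=e^{J\beta}$, where $J$ is the coupling and $\beta$ the inverse temperature. Their Theorem 5.5\footnote{Statements of \cite{KR} are quoted and numbered as in the arXiv version.} asserts that, on the tree of order two and for $q\ge3$, at least $2^{q-1}+q$ TISGMs are extreme for all $\theta$ in a punctured neighborhood of $\theta_c=q+1$. The proof rests on the criterion of Martinelli, Sinclair and Weitz \cite{MSW}, which involves two disagreement percolation constants. One is a supremum over volumes and boundary conditions and is estimated in \cite{MSW}. The other is computed in \cite{KR} case by case, and the criterion is then transferred from the half tree to the full tree. Further extremality regions were found in \cite{RKK}; see the survey \cite{Ro}.

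In this paper we prove the theorem without that criterion and without quoting the classification. The transition matrix of a TISGM has the form
$$P_{ij}=p_i\delta_{ij}+(1-p_i)\nu_j,$$
where $\nu$ is the normalized boundary law. Thus a spin of color $i$ is copied with probability $p_i$, and otherwise the new spin is drawn from $\nu$. For the free state this is the Edwards--Sokal representation \cite{ES}. On the tree of order two the boundary law equation says only that $p_i(1-p_i)$ is the same for all colors, and this lists the TISGMs at once.

The main step is to measure the information about a spin with $\nu$ as its prior, although $\nu$ is in general not stationary for $P$. The resampled part of the transition then coincides with the reference measure, and the asymmetry of $P$ survives only in the scalar weights $p_i$. One elementary inequality finishes the argument. The $q$ ordered states are handled by comparing the rows of $P$.

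Information recursions on trees are not new. They appear in \cite{EKPS} for the Ising model and, for general chains with the stationary prior, in Formentin and K\"ulske \cite{FK} and in Gu and Polyanskiy \cite{GP}. Our Lemma \ref{shift} is the entropy contraction of the symmetric Potts channel, whose optimal constant is computed in \cite{GP}; we include a direct proof. For the free state it gives the bound of Mossel and Peres \cite{MP}. The plan of counting the ordered states together with the TISGMs close to the free state is that of \cite{KR}. To our knowledge, the use of the prior $\nu$, the case of even $q$ with $\theta<\theta_c$, and the result for large $q$ are new.

The paper is organized as follows. Section 2 fixes the notation and states the standard facts we use. Section 3 derives the resampling form and lists the TISGMs. Section 4 contains the extremality theorems and their proofs.

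\section{Preliminaries}

{\it Cayley tree.} Throughout, $(V,L)$ is the Cayley tree of order two, so every vertex has three neighbors. Fix a root $x^0$. Let $W_n$ and $V_n$ be the sphere and the ball of radius $n$ around $x^0$. Every vertex other than $x^0$ has two direct successors.

{\it Potts model.} Let $q\geq3$ and $\Phi=\{1,\dots,q\}$. Configurations are elements $\s\in\Phi^V$, and $\s_\Lambda$ is the restriction of $\s$ to $\Lambda\subset V$. The Hamiltonian is $-J\sum_{\langle x,y\rangle\in L}\delta_{\s(x)\s(y)}$ with $J>0$. We put
$$\theta=e^{J\beta}>1,\qquad \e=\frac1{\theta-1},\qquad \theta_c=q+1.$$

{\it Translation-invariant splitting Gibbs measures.} A probability measure $\mu$ on $\Phi^V$ is a TISGM if there is a strictly positive probability vector $\nu$ on $\Phi$, its {\it boundary law}, such that
\begin{equation}\label{marg}
\mu(\s_{V_n})\ \propto\prod_{\langle x,y\rangle\subset V_n}\theta^{\delta_{\s(x)\s(y)}}\prod_{x\in W_n}\nu_{\s(x)}\qquad\mbox{for all } n\ge1.
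\end{equation}
This is the definition of \cite{KR}, with the boundary law normalized to have sum one. Such a measure is a Gibbs measure \cite[Chapter 12]{Ge}. A Gibbs measure is extreme if and only if every tail event has probability $0$ or $1$ \cite[Theorem 7.7]{Ge}.

{\it Relative entropy.} For probability measures $\rho,\rho'$ on a finite set, with $\rho'$ strictly positive, write $\|\rho-\rho'\|=\frac12\sum_\xi|\rho(\xi)-\rho'(\xi)|$ and
$$D(\rho\,|\,\rho')=\sum_\xi\varphi\bigl(\rho(\xi),\rho'(\xi)\bigr),\qquad \varphi(a,b)=a\ln\frac ab-a+b .$$
The function $\varphi$ is non-negative and homogeneous of degree one. On product measures $D$ is additive and the total variation distance is subadditive. Pinsker's inequality states that $2\|\rho-\rho'\|^2\le D(\rho\,|\,\rho')$.

\section{Resampling form of the transition matrix}

Summing out a successor of a vertex of color $i$ in \eqref{marg} produces the factor $\sum_j\theta^{\delta_{ij}}\nu_j=(\nu_i+\e)/\e$. Hence the distributions \eqref{marg} are compatible if and only if
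\begin{equation}\label{bl}
\frac{\nu_i}{(\nu_i+\e)^2}\quad\mbox{does not depend on } i.
\end{equation}
In that case $\mu$ is a tree-indexed Markov chain with transition matrix
\begin{equation}\label{P}
P_{ij}=\frac{\e\,\theta^{\delta_{ij}}\nu_j}{\nu_i+\e}=p_i\delta_{ij}+(1-p_i)\nu_j,\qquad p_i=\frac{\nu_i}{\nu_i+\e}.
\end{equation}

Condition \eqref{bl} says that $p_i(1-p_i)$ is constant, so any two of the $p_i$ are equal or add up to one. Since $\nu_i=\e p_i/(1-p_i)$, this means that for some $A\subseteq\Phi$ and $t>0$,
\begin{equation}\label{two}
(\nu_i,p_i)=\Bigl(\e t,\frac t{1+t}\Bigr)\ \mbox{ for } i\in A,\qquad
(\nu_i,p_i)=\Bigl(\frac\e t,\frac1{1+t}\Bigr)\ \mbox{ for } i\notin A.
\end{equation}
With $m=|A|$, the normalization of $\nu$ reads
\begin{equation}\label{quad}
mt+\frac{q-m}t=\theta-1.
\end{equation}
Replacing $(A,t)$ by $(\Phi\setminus A,1/t)$ if necessary, we may assume that $\nu(A)=\e mt\geq\frac12$. This selects the larger root of \eqref{quad},
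\begin{equation}\label{tm}
t=t_m(\theta)=\frac{\theta-1+\sqrt{(\theta-1)^2-4m(q-m)}}{2m},
\end{equation}
which exists exactly when $\theta\ge\theta_m:=1+2\sqrt{m(q-m)}$. We denote the resulting TISGM by $\mu_A$. The free state is $\mu_\Phi$, and the ordered states are the $\mu_A$ with $|A|=1$. The following lemma is the classification of \cite{KRK} for the tree of order two, indexed by sets of colors.

\begin{lemma}\label{list}
The TISGMs are the measures $\mu_A$ with $\emptyset\neq A\subseteq\Phi$ and $\theta\geq\theta_{|A|}$. If $\theta>\theta_{|A|}$, then $\nu(A)>\frac12$. For $\theta\ne\theta_c$, the measures $\mu_A$ with $\theta>\theta_{|A|}$ are pairwise distinct.
\end{lemma}

\begin{proof}
The first statement was shown above, and the second follows from \eqref{tm}. If $\theta\ne\theta_c$, then $t\neq1$ by \eqref{quad}, so $A$ is the unique level set of $i\mapsto\nu_i$ with mass greater than $\frac12$. The measure determines $P_{ii}=\theta\e\nu_i/(\nu_i+\e)$, hence $\nu$, hence $A$.
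\end{proof}

We also record that $\theta_m<\theta_c$ for $m\ne q/2$, that $\theta_{q/2}=\theta_c$ for even $q$, and that
\begin{equation}\label{crit}
t_m(\theta_c)=\max\Bigl\{1,\frac{q-m}m\Bigr\}.
\end{equation}

\section{Conditions for extremality}

{\bf 4.1. Statements.} We begin with two sufficient conditions.

\begin{thm}\label{ent}
A TISGM is extreme if
\begin{equation}\label{cond}
2\,\frac{\theta-1}{\theta+1}\,\max_i p_i<1.
\end{equation}
\end{thm}

\begin{thm}\label{ord}
If $|A|=1$ and $\theta>\theta_1$, then $\mu_A$ is extreme.
\end{thm}

\begin{rk}
Theorem \ref{ord} is known; see \cite{Ga1,Ga2} and \cite[Theorem 5.1(b)]{KR}. For $2\le|A|\le q-2$, condition \eqref{cond} is the inequality which \cite{KR} obtains from \cite{MSW}. For $|A|=q-1$ and $\theta<\theta_c$, a finer condition is used in \cite[Theorem 5.1(a)]{KR}. It is not needed for the count, and we do not reprove it.
\end{rk}

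The main theorem is the following.

\begin{thm}\label{main}
For every $q\ge3$ there is $\delta>0$ such that the following hold whenever $0<|\theta-\theta_c|<\delta$.
\begin{itemize}
\item[(i)] If $q\neq4$, or if $q=4$ and $\theta>\theta_c$, then at least $2^{q-1}+q$ TISGMs are extreme.
\item[(ii)] If $q=4$ and $\theta<\theta_c$, then there are exactly nine TISGMs, and all of them are extreme.
\end{itemize}
\end{thm}

\begin{rk}
Theorem 5.5 of \cite{KR} is stated without the exception (ii). Its proof starts from the existence of $2^q-1$ TISGMs, which for even $q$ requires $\theta>\theta_c$. In case (ii) the asserted bound $12$ exceeds the total number of TISGMs, as one can also see from \cite[Proposition 2.4]{KR}. So part (i) proves the assertion in every case in which it is true.
\end{rk}

The last theorem is a by-product of the method and is not used for Theorem \ref{main}.

\begin{thm}\label{large}
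For all sufficiently large $q$ there is a punctured neighborhood of $\theta_c$ in which the proportion of non-extreme measures among the TISGMs is at most $2\exp\bigl(-q/(8\ln^2q)\bigr)$.
\end{thm}

\medskip

{\bf 4.2. Two lemmas.} Fix a TISGM $\mu$ and a vertex $x\ne x^0$. Let $\rho_n^i$ be the law of the spins at the $2^n$ descendants of $x$ at distance $n$, given $\s(x)=i$. It does not depend on $x$. Put
$$\bar\rho_n=\sum_i\nu_i\rho_n^i,\qquad \Delta_n=\max_{i,j}\|\rho_n^i-\rho_n^j\|.$$
Given $\s(x)$, the two branches below $x$ are independent. So \eqref{P} gives
\begin{equation}\label{rec}
\rho_{n+1}^i=\tau_n^i\otimes\tau_n^i,\qquad \tau_n^i=\sum_jP_{ij}\rho_n^j=p_i\rho_n^i+(1-p_i)\bar\rho_n.
\end{equation}
The first lemma is standard.

\begin{lemma}\label{tail}
If $\Delta_n\to0$, then $\mu$ is extreme.
\end{lemma}

\begin{proof}
Let $B$ be a tail event and $\ell\ge1$. By the Markov property, $\mu(B\,|\,\s_{V_{\ell+n}})$ is a function of $\s_{W_{\ell+n}}$ with values in $[0,1]$. Given $\s_{V_\ell}=\eta$, the law of $\s_{W_{\ell+n}}$ is $\bigotimes_{x\in W_\ell}\rho_n^{\eta(x)}$. Hence, for all $\eta,\eta'$,
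$$|\mu(B\,|\,\s_{V_\ell}=\eta)-\mu(B\,|\,\s_{V_\ell}=\eta')|\le|W_\ell|\,\Delta_n\to0.$$
So $B$ is independent of every cylinder event, and therefore of itself.
\end{proof}

\begin{lemma}\label{shift}
For every probability vector $\alpha$ on $\Phi$,
$$\sum_i\varphi(\alpha_i+\e,\nu_i+\e)\le\frac{D(\alpha\,|\,\nu)}{1+2\e}=\frac{\theta-1}{\theta+1}\,D(\alpha\,|\,\nu).$$
\end{lemma}

\begin{proof}
We have $\varphi(a+\e,b+\e)=\int_b^a\frac{a-s}{s+\e}\,ds$, also when $\e$ is replaced by $0$. Integrating
$$\frac1s+4\e-\frac{(1+2\e)^2}{s+\e}=\frac{\e(1-2s)^2}{s(s+\e)}\geq0$$
against $(a-s)\,ds$ from $b$ to $a$ gives
$$(1+2\e)^2\,\varphi(a+\e,b+\e)\le\varphi(a,b)+2\e(a-b)^2.$$
Take $(a,b)=(\alpha_i,\nu_i)$ and sum over $i$. Since $|\alpha_i-\nu_i|\le\|\alpha-\nu\|$, Pinsker's inequality gives $\sum_i(\alpha_i-\nu_i)^2\le2\|\alpha-\nu\|^2\le D(\alpha\,|\,\nu)$. So the right side sums to at most $(1+2\e)D(\alpha\,|\,\nu)$.
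\end{proof}

\medskip

{\bf 4.3. Proof of Theorem \ref{ent}.}
Let $\alpha_i(\xi)=\nu_i\rho_n^i(\xi)/\bar\rho_n(\xi)$ be the posterior under the prior $\nu$, and put
$$I_n=\sum_i\nu_iD(\rho_n^i\,|\,\bar\rho_n)=\sum_\xi\bar\rho_n(\xi)\,D(\alpha(\xi)\,|\,\nu).$$
For every strictly positive probability measure $Q$,
$$\sum_i\nu_iD(\rho_{n+1}^i\,|\,Q)=I_{n+1}+D(\bar\rho_{n+1}\,|\,Q)\ge I_{n+1}.$$
Choose $Q=\bar\rho_n\otimes\bar\rho_n$. By \eqref{rec} and the homogeneity of $\varphi$,
\begin{equation}\label{key}
\begin{split}
I_{n+1}\le2\sum_i\nu_iD(\tau_n^i\,|\,\bar\rho_n)
&=2\sum_\xi\bar\rho_n(\xi)\sum_i\varphi\bigl(p_i\alpha_i(\xi)+(1-p_i)\nu_i,\ \nu_i\bigr)\\
&=2\sum_\xi\bar\rho_n(\xi)\sum_ip_i\,\varphi\bigl(\alpha_i(\xi)+\e,\ \nu_i+\e\bigr).
\end{split}
\end{equation}
The last step uses $(1-p_i)\nu_i=p_i\e$ and $\nu_i=p_i(\nu_i+\e)$. By Lemma \ref{shift},
$$I_{n+1}\le2\,\frac{\theta-1}{\theta+1}\,\bigl(\max_ip_i\bigr)\,I_n,$$
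so $I_n\to0$ under \eqref{cond}. Pinsker's inequality gives $\Delta_n\to0$, and Lemma \ref{tail} applies. \qed

\medskip

{\bf 4.4. Proof of Theorem \ref{ord}.}
Let $A=\{1\}$. By Lemma \ref{list}, $\nu_1>\frac12$. So \eqref{two} gives $p:=p_1>\frac12$ and $p_j=1-p$ for $j\neq1$. By \eqref{P}, for every $i$,
$$P_{i1}\ge p\nu_1,\qquad P_{ij}\ge(1-p)\nu_j\quad(j\ne1).$$
Thus the rows of $P$ have a common part of mass
$$c=p\nu_1+(1-p)(1-\nu_1)=\tfrac12+2\bigl(p-\tfrac12\bigr)\bigl(\nu_1-\tfrac12\bigr)>\tfrac12.$$
This part cancels in $\tau_n^i-\tau_n^j$, so $\|\tau_n^i-\tau_n^j\|\le(1-c)\Delta_n$. By \eqref{rec}, $\Delta_{n+1}\le2(1-c)\Delta_n$. Hence $\Delta_n\to0$, and Lemma \ref{tail} applies. \qed

\medskip

{\bf 4.5. Proof of Theorem \ref{main}.}
Let $\theta\ne\theta_c$ be close to $\theta_c$. Then $\theta>\theta_{|A|}$ and $\mu_A$ is extreme in each of the following cases.
\begin{itemize}
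\item[a)] $|A|=1$. This is Theorem \ref{ord}.
\item[b)] $|A|>q/2$, or $|A|=q/2$ and $\theta>\theta_c$. By \eqref{crit} and \eqref{two}, all $p_i$ tend to $\frac12$ as $\theta\to\theta_c$. So the left side of \eqref{cond} tends to $\frac q{q+2}<1$.
\item[c)] $|A|=q/2-1$ and $\theta<\theta_c$. The root \eqref{tm} is continuous and strictly increasing in $\theta$, so $1<t<\frac{q+2}{q-2}$ by \eqref{crit}. Hence $\max_ip_i<\frac{q+2}{2q}$. Since also $\frac{\theta-1}{\theta+1}<\frac q{q+2}$, condition \eqref{cond} holds.
\end{itemize}
By Lemma \ref{list} it remains to count sets. The number of sets with $|A|>q/2$ is $2^{q-1}$ for odd $q$, and $2^{q-1}-\frac12\binom q{q/2}$ for even $q$. For even $q$ the deficit is made up by the $\binom q{q/2}$ sets of size $q/2$ if $\theta>\theta_c$, and by the
$$\binom q{q/2-1}=\frac q{q+2}\binom q{q/2}\ge\frac12\binom q{q/2}$$
sets in c) if $\theta<\theta_c$. So b) and c) give at least $2^{q-1}$ sets. The $q$ singletons are not among them, unless $q=4$ and $\theta<\theta_c$. This proves (i).

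If $q=4$ and $\theta<\theta_c=\theta_2$, then by Lemma \ref{list} the TISGMs are the $\mu_A$ with $|A|\in\{1,3,4\}$. There are $4+4+1=9$ of them, and they are extreme by a) and b). This proves (ii). \qed

\medskip

{\bf 4.6. Proof of Theorem \ref{large}.}
We insert another estimate into \eqref{key}. Let $0<b<1$. The function $u\mapsto\ln(e^u+\e)$ is increasing and convex. Comparing the slopes of its chords from $\ln b$ gives, for $0<s\le1$,
$$\Bigl|\ln\frac{s+\e}{b+\e}\Bigr|\le g(b)\,\Bigl|\ln\frac sb\Bigr|,\qquad g(b)=\frac{\ln(1+\e)-\ln(b+\e)}{\ln(1/b)}.$$
Integrating over the interval between $b$ and $a\in[0,1]$ yields $\varphi(a+\e,b+\e)\le g(b)\varphi(a,b)$. As in the proof of Theorem \ref{ent}, a TISGM is therefore extreme if
\begin{equation}\label{cond2}
2p_i\,g(\nu_i)<1\quad\mbox{for all } i.
\end{equation}

Let $\theta=\theta_c$, so that $\e=1/q$, and let $|A|\ge\frac q2-\frac q{4\ln q}$. By \eqref{crit} and \eqref{two}, $|2p_i-1|\le\frac1{2\ln q}$. Hence $q\nu_i=p_i/(1-p_i)\to1$ as $q\to\infty$, uniformly in $A$ and $i$. It follows that
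$$2p_i\,g(\nu_i)\le\Bigl(1+\frac1{2\ln q}\Bigr)\Bigl(1-\frac{\ln2+o(1)}{\ln q}\Bigr).$$
This is less than $1$ for large $q$, because $\ln2>\frac12$. Fix such a $q$. By continuity, \eqref{cond2} holds for all these $A$ and all $\theta\geq\theta_{|A|}$ close to $\theta_c$.

Hoeffding's inequality says that at most $2^qe^{-2u^2/q}$ subsets of $\Phi$ have size below $q/2-u$, for $u>0$. So at most $2^q\exp\bigl(-q/(8\ln^2q)\bigr)$ sets are left out. By Theorem \ref{main} there are at least $2^{q-1}$ TISGMs, and the result follows. \qed

\end{document}
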